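\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\numberwithin{equation}{section}

\title[Weighted blow-ups and additive symmetries]{Regular models through weighted blow-ups and additive symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

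\begin{document}

\begin{abstract}
We study the weighted resolution invariant of Abramovich, Temkin and W{\l}odarczyk in positive and mixed characteristic, in any dimension. We prove that it never increases under the blow-up of a maximal center. It drops outside a single orbit of a unipotent group of symmetries of the weighted tangent cone. In the absence of such symmetries the maximal center is unique, the invariant is semicontinuous, and the characteristic zero algorithm works without change. This is automatic when the ratios of consecutive entries of the invariant are $p$-integral. Examples show that uniqueness and semicontinuity both fail in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Many invariants of a variety over a discretely valued field are computed on a regular model. For instance, Eriksson, Halle and Nicaise \cite{EHN} express the base change conductor of a Jacobian through intersection numbers on models of the curve, and through Milnor numbers of wild quotient singularities, which are defined by a resolution. This rests on resolution of surfaces \cite{Lip} and on the explicit work of Obus and Wewers \cite{OW}. In positive residue characteristic, resolution is available up to dimension three \cite{CP}. Beyond that, the lack of regular models is the first obstacle to any such theory.

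In characteristic zero there is a very simple algorithm, due to Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and to McQuillan \cite{McQ}. The purpose of this article is to determine what can go wrong with it in residue characteristic $p>0$. We find that there is only one source of failure, in all dimensions.

\subsection{}
Let $I$ be an ideal in a regular local ring $A$. Choose part of a regular system of parameters $x_1,\dots,x_r$ and positive rational numbers $a_1\le\dots\le a_r$, and give $x_i$ the weight $1/a_i$. This \emph{center} is \emph{admissible} if every element of $I$ has weighted order at least $1$. The invariant $\inv(I)$ is the lexicographically largest sequence $(a_1,\dots,a_r,\infty,\dots)$ arising from an admissible center on $\widehat A$. A center realizing it is called \emph{maximal}. In characteristic zero the maximal center is unique, the invariant is upper semicontinuous, and it drops on the weighted blow-up of the maximal center.

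W{\l}odarczyk \cite{Wl} observed that the drop fails in characteristic $p$ for the inseparable umbrella $x^p=y^pz$. This surface has the additive symmetries
\[
(x,y,z)\longmapsto (x+\lambda y,\;y,\;z+\lambda^p),
\]
which move the origin. Abramovich, Quek and Schober \cite{AQS1,AQS2} showed that weighted blow-ups nevertheless resolve plane curves in every characteristic. Abramovich and Temkin \cite[\S 2.2]{AT} discuss the umbrella and leave open what becomes of the algorithm in general.

\subsection{}
Suppose that the residue field $k$ of $A$ is algebraically closed of characteristic $p$, and fix a maximal center. The initial forms of degree one of the elements of $I$ make up a vector space $W\subset k[X_1,\dots,X_r]$, where $\deg X_i=1/a_i$. Let $G(W)$ be the unipotent group of substitutions
\[
X_i\longmapsto X_i+(\text{terms of smaller degree})
\]
that fix every element of $W$. Constant terms are allowed. The weighted blow-up is a quotient stack $[B_+/\Gm]$, and the reduced fiber of $B_+$ over the closed point is $\A^r_k\setminus\{0\}$. We write $I'$ for the weak transform of $I$; see \ref{subsec:blowup}.

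\begin{theorem}\label{thm:local}
For every point $\xi$ of $B_+$ over the closed point of $\Spec A$, we have
\[
\inv_\xi(I')\le \inv(I).
\]
The inequality is strict unless $\xi$ is a closed point in the orbit of the origin under $G(W)(k)$. This orbit is a smooth closed subvariety of $\A^r_k$, and it is fixed pointwise by $\mu_p\subset\Gm$.
\end{theorem}

Thus the invariant drops at the generic point of every $\Gm$-orbit, and at all points of the Deligne--Mumford locus. The ring $A$ may have mixed characteristic, and there is no condition on $p$, the dimension or the order of $I$. By contrast, the residual order used in classical resolution can increase under ordinary blow-ups \cite{Moh}, and even without bound \cite{HP}.

\subsection{}
For an index $m$ with $a_m<a_{m+1}$, let $W_m$ be obtained from $W$ by setting $X_{m+1},\dots,X_r$ equal to zero. We call $I$ \emph{rigid} if, for some maximal center, all the groups $G(W_m)(k)$ are trivial. We call the sequence $(a_1,\dots,a_r)$ \emph{tame} if
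\[
a_{i+1}/a_i\in\mathbb Z_{(p)}\qquad\text{for } 1\le i<r.
\]
An ideal with tame invariant is rigid (Lemma \ref{lem:rigid}). The entries of a tame sequence may be divisible by $p$; for example, $(p,\dots,p)$ is tame.

Let $R$ be either $k$ or a complete discrete valuation ring with residue field $k$. Let $\cY$ be a connected regular algebraic stack of finite type over $R$, with finite diagonal, and assume that $\cY$ is proper if $R\neq k$.

\begin{theorem}\label{thm:global}
Let $\cI$ be a non-zero proper coherent ideal on $\cY$. Assume that $\inv(\cI)$ has a maximum $a$ on the $k$-points of $\cY$, and that the points where it is attained are rigid and form a closed set.
\begin{enumerate}
\item There is a unique center on $\cY$ that is maximal at these points and trivial at all other $k$-points.
\item At every $k$-point of its weighted blow-up, the weak transform of $\cI$ has invariant strictly smaller than $a$.
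\end{enumerate}
The assumption holds if $\cI$ is rigid at every $k$-point of its zero locus. It also holds if the maximum exists and is tame.
\end{theorem}

\begin{cor}\label{cor:algorithm}
Let $\cX\subsetneq\cY$ be an integral closed substack. There is a canonical finite sequence of weighted blow-ups, with centers in the singular loci of the successive strict transforms of $\cX$, after which the strict transform is either regular or has a non-rigid point.
\end{cor}

This applies to a projective $R$-model of a smooth variety of any dimension, and leaves the generic fiber unchanged.

\subsection{}
These results fall short of resolution of singularities. At a non-rigid point we prove only Theorem \ref{thm:local}, and we do not offer a way to continue the algorithm.

If the invariant were always semicontinuous, the weak inequality in Theorem \ref{thm:local} would follow by degeneration to the normal cone, as in \cite{Wl}. Semicontinuity on geometric points is stated in passing in \cite[\S 2.2.1]{AT}, and uniqueness of the maximal center in \cite[Remark 5.9.3]{Ab}. Examples \ref{ex:nonunique} and \ref{ex:nonusc} show that, with the definition above, neither holds in general.

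We use instead a normal form for weighted filtrations in general position, an analogue of the big Bruhat cell (Lemma \ref{lem:straight}). No derivations or hypersurfaces of maximal contact are needed. The successive coordinate changes in Section \ref{sec:unique} are in the spirit of Hironaka's preparation of the characteristic polyhedron \cite{Hir}.

\subsection{}
Section \ref{sec:prelim} sets up centers and the invariant. Section \ref{sec:cones} treats weighted homogeneous ideals, and Theorem \ref{thm:local} is deduced in Section \ref{sec:blowup}. Uniqueness and semicontinuity at rigid points are proved in Section \ref{sec:unique}, and the global results in Section \ref{sec:global}. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Centers}

\subsubsection{}
We keep the meaning of $k$, $p$ and $R$. A $k$-point of an $R$-scheme of finite type is a closed point of its special fiber. A regular system of parameters will be called a system of \emph{coordinates}. Sequences are compared lexicographically.

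A \emph{weight vector} is a non-increasing sequence $w=(w_1,w_2,\dots)$ of non-negative rational numbers, of which finitely many are non-zero. Their number $r$ is the \emph{length} of $w$. A \emph{break} is an index $m$ with $w_m>w_{m+1}$. The breaks cut $\{1,\dots,r\}$ into \emph{blocks}.

Grade a polynomial ring $K[X_1,\dots,X_r]$ over a field by $\deg X_i=w_i$. Homogeneous generators of degrees $w_1,\dots,w_r$ are called \emph{graded coordinates}. A form of degree $w_i$ is the sum of a linear form in the block of $i$ and a polynomial in the later blocks. Hence forms of these degrees are graded coordinates if and only if their linear parts are invertible on each block.

\subsubsection{}\label{subsub:facts}
Let $(A,\fm)$ be a regular local ring of dimension $n$, with residue field $\kappa$. A \emph{center} is a pair $(x,w)$ of coordinates $x_1,\dots,x_n$ and a weight vector of length at most $n$. It defines the filtration
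\[
\cF^e(x,w)=(x^\alpha : w\cdot\alpha\ge e).
\]
It is \emph{admissible} for $I$ if $I\subset\cF^1(x,w)$. For $c>0$, we let $w\vee c$ be the vector with entries $\max(w_i,c)$, $1\le i\le n$. We use the following standard facts.
\begin{enumerate}
\item[(a)] Fix representatives for $\kappa$ in $A$, including $0$. Every $f\in\widehat A$ has a unique expansion $\sum c_\alpha x^\alpha$ with these as coefficients. It lies in a monomial ideal if and only if all the monomials that occur do.
\item[(b)] If $w$ has length $r$, the associated graded ring of $\cF(x,w)$ is $(A/(x_1,\dots,x_r))[X_1,\dots,X_r]$. Initial forms of coordinates are denoted by the corresponding capital letters.
\item[(c)] If $w_n>0$ and $y$ is a system of coordinates with $y_i\in\cF^{w_i}(x,w)$ for all $i$, then $\cF(y,w)=\cF(x,w)$. Indeed, one inclusion is clear, and the colengths agree by (b).
\end{enumerate}

\subsubsection{}\label{subsub:Wm}
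Let $(x,w)$ be admissible and let $m$ be a break. We denote by
\[
W_m\subset\kappa[X_1,\dots,X_m]
\]
the space of initial forms of degree one of the image of $I$ in $A/(x_{m+1},\dots,x_n)$, and we put $W=W_r$.

Choose $c>0$ with $w_{m+1}\le c<w_m$. Then $W_m$ is also obtained by taking initial forms of degree one for $\cF(x,w\vee c)$, and reducing modulo the ideal generated by the forms of degree $c$. So, up to graded isomorphism, $W_m$ depends only on the filtration $\cF(x,w\vee c)$. In particular, it does not depend on how $x_1,\dots,x_m$ are completed to coordinates.

\subsection{The invariant}

\subsubsection{}
For positive $w_1,\dots,w_{j-1}$, let $D(w_1,\dots,w_{j-1})$ consist of $0$ and the positive numbers
\[
\frac1b\Big(1-\sum_{i<j}\alpha_iw_i\Big),\qquad \alpha_i\in\mathbb Z_{\geq 0},\quad b\in\mathbb Z_{>0}.
\]
Its only accumulation point is $0$.

\begin{lemma}\label{lem:exists}
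Let $I\subset\fm$. Among the weight vectors of admissible centers on $\widehat A$ there is a smallest one, $w$. If $w_j>0$, then $w_j\in D(w_1,\dots,w_{j-1})$.
\end{lemma}

\begin{proof}
The weights $(1,\dots,1)$ are admissible. Suppose that the smallest initial segment $(w_1,\dots,w_{j-1})$ has been found, and that its entries are positive. For coordinates $x$ realizing it, let $c(x)$ be the least $c\ge0$ such that $(w_1,\dots,w_{j-1},c,\dots,c)$ is admissible. By (a), $c(x)$ lies in $D(w_1,\dots,w_{j-1})$. So the infimum of the $c(x)$ is attained if it is positive.

Suppose it is zero, and choose generators $f_\nu$ of $I$. Consider the equations $f_\nu=\sum_\alpha u_{\nu\alpha}x^\alpha$ in the unknowns $x$ and $u$, where $\alpha$ runs through the minimal exponents in $\mathbb Z_{\ge0}^{j-1}$ of weight at least $1$. They can be solved modulo any power of $\fm$, with $x$ a system of coordinates. The strong approximation theorem \cite{PP} says that, over a complete noetherian local ring, a solution of a finite polynomial system modulo a sufficiently high power of $\fm$ is congruent modulo $\fm^2$ to an exact solution. This gives coordinates with $c(x)=0$.
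\end{proof}

We put $\inv(I)=(1/w_1,1/w_2,\dots)$, and we omit the entries equal to $\infty$. Thus \emph{a larger invariant means a smaller weight vector}. The unit ideal is given an invariant smaller than all others. Enlarging an ideal does not increase its invariant. By Lemma \ref{lem:exists}, there is no infinite strictly decreasing sequence of invariants of bounded length.

If $A$ is essentially of finite type over $R$, Artin approximation \cite{Art}, applied to the equations expressing admissibility, gives a maximal center on the henselization of $A$.

\subsubsection{}
The invariant can only grow under restriction.

\begin{lemma}\label{lem:restrict}
Let $\bar A$ be a regular quotient of $A$, let $(x,w)$ be admissible for $I$, and let $m$ be a break. If $\bar x_1,\dots,\bar x_m$ are not part of a system of coordinates of $\bar A$, then $I\bar A$ has an admissible center with
\[
(w'_1,\dots,w'_m)<(w_1,\dots,w_m).
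\]
In particular, $\inv(I)\le\inv(I\bar A)$.
\end{lemma}

\begin{proof}
Let $l\le m$ be the first break for which $\bar x_1,\dots,\bar x_l$ are dependent modulo $\bar\fm^2$. Choose a maximal independent subset that contains all the blocks before that of $l$, and keep the weights of its elements. Complete it to coordinates, and give the new elements the weight $\max(w_{l+1},w_l/2)$.

An omitted $\bar x_i$ with $i\le l$ is a combination of the chosen ones modulo $\bar\fm^2$. So every $\bar x_i$ has order at least $w_i$, and the new center is admissible. Fewer than $l$ of its weights are at least $w_l$, which gives the strict inequality.

For the last assertion take $m=r$. If $\bar x_1,\dots,\bar x_r$ are independent, they define an admissible center with weights $w$.
\end{proof}

Applying the lemma to $\widehat A[[T]]\to\widehat A$, we find that $I$ and $I\widehat A[[T]]$ have the same invariant. Hence the invariant at $k$-points is preserved by smooth morphisms, and is defined on regular stacks.

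\section{Weighted cones and their symmetries}\label{sec:cones}

In this section $w$ has length $r$, and $W\subset K[X_1,\dots,X_r]$ is a space of forms of degree one over a field $K$. For a break $m$, we let $W_m$ be its image modulo $(X_{m+1},\dots,X_r)$.

\subsection{Full spaces}

\begin{definition}
We say that $W$ is \emph{full} if, for every break $m$, there are no graded coordinates $X'_1,\dots,X'_m$ of $K[X_1,\dots,X_m]$ with $W_m\subset K[X'_1,\dots,X'_{m-1}]$.
\end{definition}

If $W$ is full, so is each $W_m$. By the Nullstellensatz, a full space over $k$ stays full over every extension of $k$.

\begin{lemma}\label{lem:full}
The space $W$ of a maximal center is full.
\end{lemma}

\begin{proof}
Suppose that the condition fails at a break $m$. Choose $c$ with $w_{m+1}<c<w_m$, and put $v=w\vee c$. Lift the offending graded coordinates to $\widehat A$. By (c), we may then assume that $W_m$ does not involve $X_m$. We claim that
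\[
v'=(w_1,\dots,w_{m-1},w_m-\epsilon,\dots,w_m-\epsilon)
\]
is admissible for small $\epsilon>0$. Since $v'<w$, this is a contradiction.

Consider a monomial occurring in an element of $I$. The $v$-weights of monomials form a discrete set, and $v'_i\ge(1-\epsilon/w_m)v_i$. This takes care of all monomials of $v$-weight greater than $1$. There are finitely many of $v$-weight $1$. If such a monomial involves some $x_i$ with $i>m$, its weight increases when $\epsilon$ is small. Otherwise it does not involve $x_m$ either, and its weight is unchanged.
\end{proof}

\subsection{Straightening a filtration}

\subsubsection{}
Coordinates $y$ of $K[[X_1,\dots,X_r]]$ will be called \emph{transversal at $m$} if $y_1,\dots,y_m,X_{m+1},\dots,X_r$ are coordinates. The next lemma says that a filtration by order, if it is in general position, is split by polynomials that respect the filtration by degree.

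\begin{lemma}\label{lem:straight}
Let $v$ be a weight vector of length $r$, and let $y$ be transversal at every break of $v$. Then there are polynomials without constant term
\[
Z_i=X_i+(\text{terms of $v$-degree less than }v_i)
\]
such that $\cF(Z,v)=\cF(y,v)$.
\end{lemma}

\begin{proof}
By (c), it suffices to arrange that $Z_i\in\cF^{v_i}(y,v)$. We work backwards through the blocks. Let $m$ be the break ending the block of $i$. By transversality, the map
\[
K[[Z_{m+1},\dots,Z_r]]=K[[X_{m+1},\dots,X_r]]\longrightarrow K[[X]]/(y_1,\dots,y_m)
\]
is bijective. So there is a series $\psi$ without constant term such that
\[
X_i-\psi(Z_{m+1},\dots,Z_r)\in(y_1,\dots,y_m)\subset\cF^{v_i}(y,v).
\]
The part of $\psi$ of weight at least $v_i$ lies in $\cF^{v_i}(y,v)$ by induction. Define $Z_i$ by subtracting from $X_i$ only the remaining terms of $\psi$.
\end{proof}

\subsubsection{}
The following proposition is the main step of the article.

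\begin{prop}\label{prop:key}
Let $W$ be full and spanned by forms $F_\nu$. Let
\[
f_\nu=F_\nu+(\text{terms of degree less than }1),
\]
and let $(y,w')$ be an admissible center for the ideal $(f_\nu)$ of $K[[X]]$. Suppose that $(w'_1,\dots,w'_m)\le(w_1,\dots,w_m)$ for a break $m$ of $w$.
\begin{enumerate}
\item We have $w'_i=w_i$ for $i\le m$. After reordering coordinates of equal weight, $y$ is transversal at all breaks of $w$ up to $m$.
\item If $m=r$, there are polynomials $Z_i$ as in Lemma \ref{lem:straight}, for $v=w$, such that $f_\nu=F_\nu(Z)$ for all $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (1) is known up to $l<m$, where $l$ is zero or a break. Let $l'$ be the next break. Put $\omega=w_{l'}$ and $v=w\vee\omega$. The lexicographic assumption gives $w'_{l+1}\le\omega$. Hence $v_i\ge w_i$ and $v_i\ge w'_i$ for all $i$.

Apply Lemma \ref{lem:straight} to $v$. The resulting polynomials satisfy $Z_i=X_i$ for $i>l$. A term of $v$-degree less than $w_i$ also has $w$-degree less than $w_i$. Therefore, as a polynomial in $Z$,
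\begin{equation}\label{eq:top}
f_\nu=F_\nu(Z)+(\text{terms of $w$-degree less than }1).
\end{equation}

Let $\varphi_\nu$ be the initial form of degree one of $f_\nu$ for $\cF(Z,v)=\cF(y,v)$. We compute it in two ways. Let $t$ be the number of indices $i>l$ with $w'_i=\omega$. Since $(y,w')$ is admissible and $v_i>w'_i$ for $i>l+t$, the form $\varphi_\nu$ is a polynomial in $Y_1,\dots,Y_{l+t}$. On the other hand, $v$ and $w$ agree up to $l'$. So \eqref{eq:top} shows that $\varphi_\nu$ and $F_\nu(Z)$ agree modulo $(Z_{l'+1},\dots,Z_r)$. Denoting reduction modulo this ideal by a bar, we obtain
\[
W_{l'}\subset K[\bar Y_1,\dots,\bar Y_{l+t}]\subset K[Z_1,\dots,Z_{l'}].
\]

The forms $\bar Y_1,\dots,\bar Y_l$ have invertible linear parts on their blocks, and $\bar Y_{l+1},\dots,\bar Y_{l+t}$ are linear forms in $Z_{l+1},\dots,Z_{l'}$. Since $W$ is full, the latter span all such linear forms. Thus $t\ge l'-l$, and after reordering, $Y_1,\dots,Y_{l'},Z_{l'+1},\dots,Z_r$ are graded coordinates for $v$. This proves (1) up to $l'$.

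If $m=r$, apply Lemma \ref{lem:straight} with $v=w$. Then \eqref{eq:top} holds, and $f_\nu\in\cF^1(Z,w)$ forces the terms of lower degree to vanish.
\end{proof}

\subsection{The invariant on a cone}

From now on $W$ is a full space over $k$. Let $n_1,\dots,n_r$ be the coprime positive integers proportional to $w_1,\dots,w_r$, and let $\Gm$ act on $\A^r_k$ with these weights. The group $G(W)$ of the introduction is unipotent and normalized by $\Gm$. The orbit
\[
O(W)=G(W)(k)\cdot 0
\]
is therefore smooth and $\Gm$-stable. It is closed, as is every orbit of a unipotent group on an affine variety \cite{Ros}.

\begin{cor}\label{cor:cone}
Let $J$ be the ideal generated by $W$, and let $a=(1/w_1,\dots,1/w_r)$. Then $\inv_\xi(J)\le a$ for every point $\xi$ of the scheme $\A^r_k$. Equality holds if and only if $\xi$ is a closed point in $O(W)$. If $p\nmid n_i$, then $X_i$ vanishes on $O(W)$.
\end{cor}

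\begin{proof}
Let $\xi$ be closed, and apply Proposition \ref{prop:key} with $m=r$ to $f_\nu=F_\nu(X+\xi)$. Part (1) gives the inequality. If equality holds, then $F_\nu(X+\xi)=F_\nu(Z(X))$ by part (2). So $z\mapsto\xi+Z^{-1}(z)$ is an element of $G(W)$ that sends $0$ to $\xi$. Conversely, the invariant equals $a$ at the origin, and hence along its orbit.

Let $\xi$ be a non-closed point, with residue field $K$. Since $K/k$ is separable, coordinates at $\xi$ map to part of a system of coordinates at the tautological $K$-point of $\A^r_K$. An admissible center at $\xi$ thus gives one at this $K$-point, with the same weights. Proposition \ref{prop:key} over $K$ yields $\inv_\xi(J)\le a$. Equality is impossible, since the local ring at $\xi$ has dimension less than $r$.

Finally, let $\xi$ be closed, with $\xi_i\neq0$ and $p\nmid n_i$. Let $T$ be the hyperplane $X_i=\xi_i$. The action map $\Gm\times T\to\A^r_k$ is \'etale, and the pullback of $J$ comes from $T$. So $\inv_\xi(J)$ has length less than $r$, and $\xi\notin O(W)$.
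\end{proof}

\begin{lemma}\label{lem:rigid}
Assume either that $a$ is tame, or that $O(W_m)=\{0\}$ for every break $m$. Then $G(W_m)(k)$ is trivial for every break $m$.
\end{lemma}

\begin{proof}
Both assumptions pass to the spaces $W_m$. By induction on the number of blocks, it suffices to treat $W$ itself. Write $U$ for the variables of the last block, and $X_1,\dots,X_m$ for the others.

The variables $U$ vanish on $O(W)$. In the tame case this follows from Corollary \ref{cor:cone}, because $w_r$ has the smallest $p$-adic valuation among the weights, so that $p\nmid n_r$. An element $g\in G(W)(k)$ acts on $U$ by a translation, and therefore $g^*U=U$. If there is only one block, we are done.

Otherwise, the restriction of $g$ to $U=0$ lies in $G(W_m)(k)$ and is trivial by induction. So every term of $g^*X_i-X_i$ involves $U$. Suppose that $g\ne1$. Raise the weight of $U$ to the smallest value $c>w_r$ for which these terms have weight at least $w_i$, for all $i\le m$.

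Then $g$ preserves the resulting filtration by order. It induces a graded automorphism $\bar g\neq1$ that fixes $U$ and is the identity modulo $U$. The initial forms of degree one of the elements of $W$ now make up $W_m$, so $\bar g$ fixes $W_m$ pointwise. Substituting a general constant vector for $U$ gives a non-trivial element of $G(W_m)(k)$, a contradiction.
\end{proof}

\section{The invariant on the weighted blow-up}\label{sec:blowup}

\subsection{The construction}\label{subsec:blowup}
Let $A$ have residue field $k$, and let $(x,w)$ be a maximal center for a non-zero proper ideal $I$. Write $n_i=dw_i$ with $n_1,\dots,n_r$ coprime integers. Since $W\neq0$, some monomial has weight $1$, and $d$ is an integer. Following \cite{Wl,QR}, put
\[
B=\Spec A[s,X_1,\dots,X_r]/(x_i-s^{n_i}X_i),\qquad B_+=B\setminus V(X_1,\dots,X_r).
\]
The scheme $B$ is regular, and $\Gm$ acts on it with $\deg s=-1$ and $\deg X_i=n_i$. The \emph{weighted blow-up} $[B_+/\Gm]$ is proper over $\Spec A$, has finite diagonal, and is an isomorphism away from $V(x_1,\dots,x_r)$. It depends only on the filtration. The \emph{weak transform} is $I'=s^{-d}I\mathcal O_B$.

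The closed subscheme $E=V(s,\fm)$ of $B$ is $\A^r_k$. It contains every point of $B_+$ over $\fm$, and $I'\mathcal O_E$ is generated by $W$.

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Lemma \ref{lem:restrict} gives $\inv_\xi(I')\le\inv_\xi(I'\mathcal O_E)$. The space $W$ is full by Lemma \ref{lem:full}, so Corollary \ref{cor:cone} applies to the right hand side. The last assertion of that corollary says that $\mu_p$ fixes $O(W)$ pointwise.
\end{proof}

We will also need to know that, as long as the invariant is unchanged, so are the initial forms.

\begin{lemma}\label{lem:inherit}
Let $\xi$ be a closed point of $E$, and let $(y,w')$ be a maximal center for $I'$ at $\xi$. Suppose that $m$ is a break of both $w$ and $w'$, and that $w_i=w'_i$ for $i\le m$. Then the space $W'_m$ of this center is isomorphic to $W_m$ under a graded change of coordinates.
\end{lemma}

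\begin{proof}
By Lemma \ref{lem:restrict} and Proposition \ref{prop:key}(1), the restrictions of $y_1,\dots,y_m$ to $E$ are part of a system of coordinates. Complete them, and give the additional coordinates a weight $c$ with $w'_{m+1}<c<w_m$. This center is admissible on $E$. By Proposition \ref{prop:key}(1) again, $y_1,\dots,y_m$ restrict to coordinates on
\[
\Pi=\{X_i=\xi_i\text{ for }i>m\}\subset E.
\]
By \ref{subsub:Wm}, we may compute $W'_m$ on $\Pi$. There the ideal is generated by forms spanning $W_m$, modified by terms of lower degree. Now apply Proposition \ref{prop:key}(2) in $m$ variables.
\end{proof}

\section{Uniqueness and semicontinuity}\label{sec:unique}

\subsection{Lowering the last weight}

We compare two centers with weights $v$ by comparing their truncations $v\vee c$, as $c$ decreases from $v_1$. For $c=v_1$ both filtrations are given by the powers of $\fm$. Let $\Theta$ be the set of positive numbers of the form $(v_i-v\cdot\alpha)/b$, where $\alpha$ is an exponent and $b\in\mathbb Z_{>0}$. It contains the positive entries of $v$, and accumulates only at $0$. Write $c^-$ for the largest element of $\Theta$ below $c$.

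\begin{lemma}\label{lem:step}
Suppose that $\cF(x,v\vee c)=\cF(y,v\vee c)$. Let $m$ be the number of indices with $v_i\ge c$. If $\kappa[X_1,\dots,X_m]=\kappa[Y_1,\dots,Y_m]$ in the graded ring, then $\cF(x,v\vee c^-)=\cF(y,v\vee c^-)$.
\end{lemma}

\begin{proof}
Write $u$ for $x_{m+1},\dots,x_n$, and let $x^\alpha u^\beta$ occur in $y_i$, where $i\le m$. If $\beta=0$, its weight does not change. If $\beta\ne0$, then $v\cdot\alpha+c|\beta|>v_i$, because $Y_i$ involves only $X_1,\dots,X_m$. By the definition of $\Theta$, we get $v\cdot\alpha+c^-|\beta|\ge v_i$. Now use (c).
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Let $A$ have residue field $k$, let $(x,w)$ be a maximal center, and let $c_0>0$. Assume that $G(W_m)(k)$ is trivial for all breaks $m$ with $w_m>c_0$. Then every admissible center $(y,w\vee c_0)$ defines the filtration $\cF(x,w\vee c_0)$.

In particular, all maximal centers of a rigid ideal define the same filtration.
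\end{prop}

\begin{proof}
Suppose that the two filtrations for $w\vee c$ agree, where $c_0<c\le w_1$. We verify the hypothesis of Lemma \ref{lem:step} for $v=w\vee c_0$. Write $X=(X_1,\dots,X_m)$, and $U$ for the other variables. By admissibility of the two centers, the initial forms of degree one of $I$ lie in both $k[X]$ and $k[Y_1,\dots,Y_m]$. They make up $W_m$.

The forms $Y_i(X,0)$, $i\le m$, are graded coordinates of $k[X]$. Indeed, their linear parts are invertible on every block of weight greater than $c$. If $c=w_m$, the same holds on the last block, because $W_m$ is full and lies in the algebra that these forms generate.

After changing the generators of $k[Y_1,\dots,Y_m]$, we may therefore assume that $Y_i(X,0)=X_i$. Then $F(Y(X,U))=F(X)$ for every $F\in W_m$. For each constant vector $u$, the substitution $X\mapsto Y(X,u)$ lies in $G(W_m)(k)$, and so is trivial. Hence $Y_i=X_i$ for $i\le m$, as required.

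The last assertion follows by intersecting over all $c_0>0$, using Krull's intersection theorem.
\end{proof}

It follows that rigidity, like the invariant, can be checked after a smooth morphism.

\subsection{Semicontinuity}

\subsubsection{}\label{subsub:family}
Let $\cY$ be a regular $R$-scheme of finite type. We first put its completed local rings in a family, in the manner of Greenberg \cite{Gr}. We may assume that $R$ is $k$, $k[[t]]$ or the ring of Witt vectors of $k$. For a perfect $k$-algebra $V$, let $R(V)$ be $V$, $V[[t]]$ or the Witt vectors of $V$, and let $\varpi$ be $0$, $t$ or $p$, respectively.

Locally, $\cY$ has codimension $e$ in $\A^N_R$ and is defined by equations $h_1,\dots,h_e$. For a $V$-point $\gamma$ of the special fiber, with Teichm\"uller lift $[\gamma]$, put
\[
\cA_\gamma=R(V)[[T_1,\dots,T_N]]\big/\big(h_i([\gamma]+T)\big),\qquad \fn=(\varpi,T_1,\dots,T_N).
\]
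For $V=k$ this is the completed local ring at $\gamma$. If $V$ is local with residue field $k$, the linear parts of the equations are independent modulo the maximal ideal of $V$, by regularity of $\cY$. The $\fn$-adic graded ring of $\cA_\gamma$ is then a polynomial ring over $V$, compatibly with base change.

\begin{prop}\label{prop:usc}
Let $P$ be a $k$-point of $\cY$ at which an ideal $\cI$ has a maximal center with weights $w$. Let $w'<w$ be a weight vector that first differs from $w$ at the index $j$. Assume that $G(W_m)(k)$ is trivial for all breaks $m<j$ of $w$. Then there is a neighborhood of $P$ in which no $k$-point has an admissible center with weights $w'$.
\end{prop}

\begin{proof}
Replacing $w'$ by $w'\vee c$ with $w'_j<c<w_j$, we may assume that all $n$ weights are positive. The existence of an admissible center with weights $w'$ on $\cA_\gamma$ is then a condition modulo a fixed power of $\fn$. In terms of Teichm\"uller coefficients, it is the solvability of finitely many equations that are polynomial in $p$-power roots of $\gamma$ and of the unknowns. By Chevalley's theorem it defines a constructible subset of the special fiber.

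Suppose that $P$ lies in the closure of this subset. Then there are a valuation ring $V$, with residue field $k$ and algebraically closed fraction field $\Omega$, and a $V$-point $\gamma$ centered at $P$, such that $\cA_\Omega:=\cA_{\gamma_\Omega}$ has an admissible center $(y,w')$.

Call $c$ \emph{good} if $\cF(y,w'\vee c)=\cF(x,w'\vee c)$ for some generators $x_1,\dots,x_n$ of $\fn\subset\cA_\gamma$. The number $w'_1$ is good. If $c$ is good, the graded ring $V[X_1,\dots,X_n]$ of $\cA_\gamma$ injects into that of $\cA_\Omega$. So $(x,w'\vee c)$ is admissible on $\cA_\gamma$, and hence at $P$. By minimality of $w$,
\begin{equation}\label{eq:good}
c\ge w_j,\qquad\text{and therefore}\qquad w'\vee c=w\vee c.
\end{equation}
We show that $c^-$ is good as well. Repeating this contradicts \eqref{eq:good}.

Let $l$ and $m$ be the numbers of indices with $w'_i>c$ and with $w'_i\ge c$, respectively. Then $l\le m<j$. The forms $Y_{l+1},\dots,Y_m$ are linear in $X_{l+1},\dots,X_n$. Since $V$ is a valuation ring, a linear change over $V$ makes their span equal to that of $X_{l+1},\dots,X_m$. After changing the generators of $\Omega[Y_1,\dots,Y_m]$, we may assume that
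\[
Y_i\equiv X_i \pmod{X_{m+1},\dots,X_n}\quad(i\le l),\qquad Y_i=X_i\quad(l<i\le m).
\]
Let $F\in V[X_1,\dots,X_n]$ be the initial form of degree one of an element of $\cI$. It lies in $\Omega[Y_1,\dots,Y_m]$, so
\begin{equation}\label{eq:FY}
F(X_1,\dots,X_n)=F(Y_1,\dots,Y_l,X_{l+1},\dots,X_m,0,\dots,0).
\end{equation}

We claim that $Y_1,\dots,Y_l$ have coefficients in $V$. If not, multiply the variables $X_{l+1},\dots,X_n$ by an element $\tau$ of the maximal ideal of $V$. As the value group is divisible, we can choose $\tau$ so that the rescaled $Y_i$ are integral and their reductions $\bar Y_i$ are not all equal to $X_i$. Rescaling and reducing \eqref{eq:FY} gives
\[
\bar F(X_1,\dots,X_l,0,\dots,0)=\bar F(\bar Y_1,\dots,\bar Y_l,0,\dots,0).
\]
By Proposition \ref{prop:unique} and \ref{subsub:Wm}, the forms on the left span a space isomorphic to $W_l$. Substituting general constants for $X_{l+1},\dots,X_n$ in the $\bar Y_i$, we get a non-trivial element of $G(W_l)(k)$. This is excluded, and the claim follows.

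Thus $Y_1,\dots,Y_m,X_{m+1},\dots,X_n$ generate $V[X_1,\dots,X_n]$. Lift them to new generators of $\fn$. Lemma \ref{lem:step}, applied in $\cA_\Omega$, shows that $c^-$ is good.
\end{proof}

\begin{cor}\label{cor:usc}
Let $P$ be a $k$-point of $\cY$.
\begin{enumerate}
\item If $\cI$ is rigid at $P$, then $\inv_Q(\cI)\le\inv_P(\cI)$ for all $k$-points $Q$ near $P$.
\item If $a$ is tame and $\inv_P(\cI)<a$, then $\inv_Q(\cI)\neq a$ for all $k$-points $Q$ near $P$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\cI$ vanishes at $P$. Let $w$ be the weights of a maximal center there.

For each $j$ with $w_j>0$, let $c_j$ be the largest element of $D(w_1,\dots,w_{j-1})$ below $w_j$. By Lemma \ref{lem:exists}, a point with larger invariant has an admissible center with one of the finitely many weight vectors $(w_1,\dots,w_{j-1},c_j,\dots,c_j)$. Proposition \ref{prop:usc} gives (1).

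In (2), the common initial segment of $a$ and $\inv_P(\cI)$ is tame. So Proposition \ref{prop:usc} applies to the weights of $a$, by Lemma \ref{lem:rigid}.
\end{proof}

\section{The global algorithm}\label{sec:global}

\subsection{Gluing the maximal centers}
A center on a regular stack is a filtration by coherent ideals that, locally in the smooth topology, is either trivial or of the form $\cF(x,w)$, where $x_1,\dots,x_r$ define a regular subscheme of codimension $r$. It is determined by its finitely many members $\cF^e$ with $e\le w_1$. The weighted blow-up and the weak transform are obtained by descent from \ref{subsec:blowup}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
We begin with the final assertions. If all points are rigid, Corollary \ref{cor:usc}(1) and quasi-compactness show that the maximum exists and is attained on a closed set. If the maximum exists and is tame, this set is closed by Corollary \ref{cor:usc}(2), and its points are rigid by Lemma \ref{lem:rigid}.

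Now let $\Sigma$ be the set of $k$-points with invariant $a$, and let $w$ be the corresponding weights. For $P\in\Sigma$, choose a smooth neighborhood $\cU_P$ that is a scheme and carries an admissible center $(x,w)$ passing through $P$. Every $k$-point of $V(x_1,\dots,x_r)$ has invariant at least $a$. So it lies over $\Sigma$, and the center is maximal there. By rigidity and Theorem \ref{thm:local}, the weak transform has invariant less than $a$ at all $k$-points of $B_+$ above it.

We claim that, after shrinking $\cU_P$, no other $k$-point lies over $\Sigma$. Let $\xi$ be a $k$-point of $B_+$ above $P$ at which the weak transform vanishes. Let $w'>w$ be the weights of a maximal center at $\xi$, and let $j$ be the first index where they differ. Every break $m<j$ of $w'$ is a break of $w$. By Lemma \ref{lem:inherit}, the groups $G(W'_m)(k)$ are trivial for these $m$. So Proposition \ref{prop:usc} shows that no $k$-point near $\xi$ has invariant $a$.

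Consider the closure in $B_+$ of the set of $k$-points with invariant $a$. It is $\Gm$-stable, and we have just seen that it misses the fiber over $P$. Since the blow-up is proper, we can remove its image from $\cU_P$. Away from the center, $B_+\to\cU_P$ is smooth and surjective, and the weak transform is the pullback of $\cI$. This proves the claim.

For $P\notin\Sigma$, choose a smooth neighborhood $\cU_P$ that avoids $\Sigma$, with the trivial filtration. At a $k$-point of $\cU_P\times_{\cY}\cU_Q$, the two filtrations are either both trivial or both maximal centers of a rigid ideal. They agree by Proposition \ref{prop:unique}. So they glue on the formal completion of $\cY$ along its special fiber.

If $R=k$, this completion is $\cY$. Otherwise we algebraize the ideals $\cF^e$, $e\le w_1$, by Grothendieck's existence theorem for proper stacks \cite{Ols}. The result agrees with the chosen center near the special fiber of each $\cU_P$, and these neighborhoods cover $\cY$ by properness. It is therefore a center. Uniqueness follows from Proposition \ref{prop:unique}.

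We have already proved (2) above $\Sigma$. At the other $k$-points the blow-up is an isomorphism.
\end{proof}

\subsection{Termination}

\begin{proof}[Proof of Corollary \ref{cor:algorithm}]
Let $\cI$ be the ideal of $\cX$, and let $c$ be its codimension. At a regular $k$-point of $\cX$, the invariant is $(1,\dots,1)$, with $c$ entries. At a singular one we have $\cI\subset(x_1,\dots,x_{c-1})+\fm^2$ in suitable coordinates, so the invariant is larger.

As long as $\cX$ is singular and the assumption of Theorem \ref{thm:global} holds, blow up the resulting center and replace $\cX$ by its strict transform. Fewer than $c$ of the weights are at least $1$, so admissibility shows that the center lies in the singular locus of $\cX$. The new ambient stack satisfies the same hypotheses as $\cY$, and has the same dimension.

The ideal of the strict transform contains the weak transform. Hence the successive maxima decrease strictly. Their lengths are the codimensions of the centers, and are at most $\dim\cY$ because the stabilizers are finite. By Lemma \ref{lem:exists} the process stops. If $\cX$ is still singular at that stage, the assumption of Theorem \ref{thm:global} fails, and so there is a non-rigid point.
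\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Non-rigid points}
Give $x,y,z$ the weights $1/p$, $1/(p+1)$, $1/(p+1)$. All graded coordinate changes are linear, so the umbrella $f=x^p-y^pz$ spans a full space. By Corollary \ref{cor:cone}, its invariant is at most
\[
a=(p,p+1,p+1)
\]
everywhere. Equality holds at the closed points of the $z$-axis, which is the orbit of the origin. So the exception in Theorem \ref{thm:local} does occur, as was observed in \cite{Wl,AT}. The next two examples show that rigidity cannot be omitted in Section \ref{sec:unique} either.

\begin{example}\label{ex:nonunique}
In $k[[x,y,z,u]]$ we have $f=(x+uy)^p-y^p(z+u^p)$. Thus $(x,y,z)$ and $(x+uy,y,z+u^p)$ are both maximal centers for $(f)$. Even their supports are different.
\end{example}

\begin{example}\label{ex:nonusc}
On $\A^5_k$ with coordinates $x,y,z,u,t$, consider
\[
I=\big(x^p-y^pz,\ (u^p-t^pz)^{p+1}\big).
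\]
Since $f\in I$, the invariant is at most $a$ at every $k$-point. Where $t\neq0$, put $x'=x-uy/t$ and $z'=z-u^p/t^p$. Then $I=(x'^p-y^pz',\,z'^{p+1})$. So the invariant equals $a$ at all $k$-points of the $t$-axis other than the origin.

Suppose that it were also equal to $a$ at the origin. The support of a maximal center would be a regular formal surface in $V(I)$, along which $f$ is singular. Its ideal would contain $(x,y,u^p-t^pz)$. But this is a prime ideal of height three in $k[[x,y,z,u,t]]$, with singular quotient. Hence the invariant at the origin is smaller than $a$, and upper semicontinuity fails on geometric points.
\end{example}

\subsection{A weak wild quotient singularity}
Rigidity is more general than tameness, and includes singularities of the kind studied in \cite{EHN,OW}.

\begin{example}
Define $u$ and $v$ over $k[[x,y]]$ by $u^p-x^{p-1}u=x$ and $v^p-y^{p-1}v=y$. Let $\mathbb Z/p$ act on $k[[u,v]]$ by $u\mapsto u+x$ and $v\mapsto v+y$. The action is weakly ramified on both factors. With $z=yu-xv$, the quotient is the hypersurface
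\[
z^p-(xy)^{p-1}z+x^py-xy^p=0;
\]
see \cite{LS}. Its tangent cone is $z^p=0$. On any regular formal surface tangent to $z=0$, the equation has leading form $x^py-xy^p$, which is not a power of a linear form. So the invariant is again $(p,p+1,p+1)$, and is not tame.

However, $W$ is spanned by $z^p+x^py-xy^p$, which has an isolated singularity, and $W_1$ is spanned by $z^p$. Both orbits are therefore trivial. The point is rigid by Lemma \ref{lem:rigid}, and the invariant drops everywhere above it.
\end{example}

\end{document}
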